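\documentclass[aps,pra,amsmath,amssymb,nofootinbib]{revtex4}
\usepackage{amsthm}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newcommand{\F}{\mathbb F}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\Ex}{\mathbb E}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle #1|}

\begin{document}
\title{Quantum anonymous veto: Optimal communication and the price of collusion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A quantum anonymous veto (QAV) should tell $n$ voters whether anyone objects to a proposal, and nothing else. We show that doing this in one round, with no error and no leakage, takes $(\frac12+o(1))\log_2 n$ qubits per voter. Our protocol asymptotically halves the best known cost. The matching lower bound holds for arbitrary shared entanglement, local operations and final measurements. We then consider an authority that colludes with $t$ voters. Using only pure entangled states, we obtain zero error and perfect privacy with $O(t\log^2 n)$ qubits per voter, and with $\lceil n/2\rceil$ qubits for coalitions of any size. When the authority performs a symmetry test, such as a parity or stabilizer check, we prove that $\Omega(t\log(en/t))$ qubits per voter are necessary, and $n/4-O(\log n)$ for arbitrary coalitions.
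\end{abstract}

\maketitle

\section{Introduction}

Some decisions require unanimity. A jury or a council may then want to learn whether any member objects without exposing that member. Even the number of objections is sensitive, since a lone dissenter can come under pressure that a larger group would not. An anonymous veto should therefore release one bit, and this bit should always be right.

Quantum voting began with Refs.~\cite{hillery,vaccaro}, and the first quantum anonymous veto (QAV) protocols used GHZ states \cite{rahaman,wang}. Mishra, Thapliyal, Parakh and Pathak \cite{mishra} proposed seven schemes, QAV-1 to QAV-7. They found the iterative scheme QAV-6 and the deterministic scheme QAV-7 to be the most efficient. Sangwan et al.\ \cite{sangwan} later merged the iterations of QAV-6 into one pass with $\lfloor\log n\rfloor+1$ Bell pairs. All three of these schemes disclose information about the number of vetoes.

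In cryptography the same task is known as computing OR, or equivalently AND, with private simultaneous messages. With perfect correctness and privacy, the classical optimum is $(1+o(1))n\log n$ bits in total \cite{fkn,ball}. The best known quantum protocol sends $(1-o(1))n\log n$ qubits \cite{nishimura}. To our knowledge, no superlinear lower bound on communication was known when entanglement is allowed.

Here we obtain the following results for one-round protocols.
\begin{enumerate}
\item The optimal cost of an error-free and perfectly private QAV is $(\frac12+o(1))n\log n$ qubits (Corollary~\ref{cor:cost} and Theorem~\ref{thm:lower}). The lower bound places no restriction on the protocol.
\item Perfect privacy against the authority together with any $t$ voters is possible with $O(\min\{n,\,t\log(en/t)\log n\})$ qubits per voter (Theorem~\ref{thm:protocol} and Corollary~\ref{cor:cost}).
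\item If the authority performs a symmetry test, such privacy requires $\Omega(t\log(en/t))$ qubits per voter (Theorem~\ref{thm:collusion}). Within this class, resisting arbitrary coalitions raises the cost from logarithmic to linear.
\end{enumerate}

Section~\ref{sec:def} fixes the model and Sec.~\ref{sec:old} reviews earlier protocols. The new protocols appear in Sec.~\ref{sec:new}. Section~\ref{sec:an} contains their analysis and the lower bounds, and Sec.~\ref{sec:end} concludes.

\section{Basic notations and definitions}\label{sec:def}

There are $n\ge3$ voters $V_1,\dots,V_n$ and a central authority (CA). We write $w_i=1$ if $V_i$ vetoes and $w_i=0$ otherwise, and $S=\{i:w_i=1\}\subseteq[n]$. All registers are finite dimensional, and $\log$ has base two.

\begin{definition}
In a one-round QAV protocol, a state independent of the votes is first shared among a register $R$ of CA and registers $P_1,\dots,P_n$ of the voters. Voter $V_i$ applies a channel $\mathcal N_i^{w_i}$ from $P_i$ to a register $M_i$ of dimension $d_i$, and sends $M_i$ to CA. Then CA measures the state $\rho_S$ of $RM_1\cdots M_n$ and announces a bit $\mathcal V_n$. The cost is $Q=\sum_i\log d_i$.
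\end{definition}

Shared classical keys and classical messages are special cases. With $R$ trivial, this is the model of private simultaneous quantum messages \cite{kn,nishimura}. As in that model, $Q$ does not count the shared state. We account for it separately in Sec.~\ref{sec:eff}.

\subsection{Requirements}

\begin{description}
\item[Correctness:] A protocol is \emph{exact} if, when everyone follows it, $\mathcal V_n=\bigvee_i w_i$ with probability one.
\item[Privacy:] Let $T\subseteq[n]$ be a set of voters colluding with CA, and let $H=[n]\setminus T$. For $S\subseteq H$, let $\rho_S^T$ be the joint state of $R$, the untouched registers $P_i$ for $i\in T$, and the messages $M_i$ for $i\in H$. A protocol is \emph{$t$-private} if, whenever $|T|\le t$, the state $\rho_S^T$ is the same for all nonempty $S\subseteq H$.
\end{description}

Thus $0$-privacy says that CA learns only the outcome. Anything a coalition does after the shared state is distributed amounts to an operation on $\rho_S^T$. In a $t$-private protocol it therefore learns at most whether some honest voter vetoed. This much is unavoidable, since the colluders can support the proposal and read the outcome. The definition is the quantum form of robustness in Ref.~\cite{beimel}. We assume authenticated parties and secure transmission, as in Ref.~\cite{mishra}.

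\subsection{Symmetry tests}

\begin{definition}
Let $G$ be a finite group with projective unitary representations $\pi_0$ on $R$ and $\pi_i$ on $M_i$, such that $\pi=\pi_0\otimes\pi_1\otimes\dots\otimes\pi_n$ is an ordinary representation. CA performs a \emph{symmetry test} if it announces $0$ exactly on the outcome $\Ex_{g\in G}\,\pi(g)$, the projector onto the invariant subspace.
\end{definition}

Parity checks, checks that a modular sum vanishes, and tests for a Bell, GHZ or cluster state are all of this kind. The definition does not restrict the shared state or the voters' operations.

\subsection{Dense coding of a sum}\label{sec:dense}

Let $\ket{\Phi_D}=D^{-1/2}\sum_x\ket{xx}$, and let $X$ and $Z$ be the shift and clock operators in dimension $D$. Then
\begin{equation}\label{eq:dense}
X^aZ^b\otimes(X^{a'}Z^{b'})^{\mathsf T}\ket{\Phi_D}\ \propto\ (X^{a+a'}Z^{b+b'}\otimes I)\ket{\Phi_D}.
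\end{equation}
Two voters who share $\ket{\Phi_D}$ can thus convey $(a+a',b+b')\bmod D$ by sending one qudit each. This is the form of dense coding \cite{bw} used in Refs.~\cite{kn,nishimura}.

\section{Existing protocols and their limitations}\label{sec:old}

\subsection{Probabilistic, iterative and deterministic QAV protocols}

In the scheme of Wang et al.\ \cite{wang} and in QAV-1 to QAV-5, a vetoing voter randomizes $l$ parity bits, as in the classical veto of Ref.~\cite{bt}. A veto is missed with probability $2^{-l}$.

In QAV-6, the iteration at which the protocol halts reveals the largest power of two dividing $|S|$. In the one-pass version \cite{sangwan}, CA ends with $\bigotimes_{a=1}^{\lfloor\log n\rfloor+1}(\ket{00}+e^{2\pi i|S|/2^a}\ket{11})/\sqrt2$. These states are orthogonal for different values of $|S|$, so CA can read off the count.

QAV-7 assigns the voters $n$ Pauli operators whose only relation is that their full product is trivial. This needs at least $(n-1)/2$ travel qubits. CA's outcome identifies the set of applied operators up to complement. If CA knows the list of operators, it learns $\min\{|S|,n-|S|\}$ even when their assignment to voters is secret.

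\subsection{Private simultaneous messages}

In the protocol of Feige, Kilian and Naor \cite{fkn}, the voters share a random nonzero $r\in\F_p$, with $p>n$. They send $w_ir$ under masks that sum to zero. This is exact and $0$-private. It is not $1$-private, because every voter knows $r$. Nishimura's quantum protocol \cite{nishimura} sends one qudit per voter, of prime dimension $p\ge n/2+1$. Classical protocols that resist all coalitions use $O(n)$ bits per voter, and need a dealer who belongs to no coalition \cite{beimel,obana}.

For classical protocols, Holmgren and Wu \cite{hw} proved a superlinear lower bound, and Ball et al.\ \cite{ball} proved the bound $(1-o(1))n\log n$. Both arguments fix the shared randomness and examine, for each voter, the two messages she might send. With entanglement these two messages can come from incompatible measurements, so they need not have a joint distribution. In the quantum setting, Ref.~\cite{nishimura} excludes protocols in which each voter holds one qubit and encodes unitarily. The general bounds of Ref.~\cite{gmpy} concern the amount of shared correlation.

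\section{New protocols for quantum veto}\label{sec:new}

We combine the masked sum of Ref.~\cite{fkn} with the random linearly independent vectors of Ref.~\cite{beimel}. We weaken independence to a condition that allows much shorter vectors, and we replace the dealer's random choice by a superposition.

\subsection{Separating vectors}

\begin{definition}
Vectors $h_1,\dots,h_n$ spanning $\F_p^k$, with $p$ prime, are \emph{$t$-separating} if
\[
h_S:=\sum_{i\in S}h_i\ \notin\ \operatorname{span}\{h_j:j\in T\}
\]
whenever $|T|\le t$ and $S$ is nonempty and disjoint from $T$.
\end{definition}

\begin{lemma}\label{lem:sep}
There are $t$-separating vectors with each of the following parameters:
\begin{enumerate}
\item[(a)] $k\le2t+1$ and $n^{2t+1}<p\le2n^{2t+1}$;
\item[(b)] $k\le2t+1+7\ln\binom nt$ and $n<p\le2n$, provided $1\le t\le n/2$;
\item[(c)] $k=n$ and $p=2$.
\end{enumerate}
\end{lemma}

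\begin{proof}
The primes exist by Bertrand's postulate. If the vectors below do not span the whole space, we pass to their span.

(a) Take the moment curve $h_i=(1,i,\dots,i^{2t})$. The polynomial $f(x)=\prod_{j\in T}(x-j)^2$ defines a linear functional that maps $h_i$ to $f(i)$. It vanishes on $h_j$ for $j\in T$. Its value on $h_S$ is an integer between $1$ and $n^{2t+1}$, which is nonzero modulo $p$.

(b) We use a list-disjunct matrix \cite{inr}. Draw a $0/1$ matrix with $n$ columns and $m=\lfloor7\ln\binom nt\rfloor+1$ rows, each entry being $0$ independently with probability $2^{-1/t}$. For disjoint $t$-sets $T'$ and $L$, a row vanishes on $T'$ but not on $L$ with probability $1/4$. Since $\binom nt^2(3/4)^m<1$, some matrix has such a row for every pair $(T',L)$. Let $h_i$ be its $i$th column followed by $(1,i,\dots,i^{2t-1})$.

If $|S|\ge t$, choose a $t$-set $L\subseteq S$ and a $t$-set $T'\supseteq T$ disjoint from $L$. In the corresponding row, $h_j$ has entry $0$ for all $j\in T$, while $h_S$ has an entry between $1$ and $n<p$. If $|S|<t$, then $|S\cup T|<2t$. The Vandermonde coordinates then make the vectors indexed by $S\cup T$ linearly independent.

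(c) Take the standard basis.
\end{proof}

\subsection{QAV-8: A deterministic protocol that resists collusion}

Fix public $t$-separating vectors in $\F_p^k$. If $k\ge2$, set $D=p$ and $\ell=\lceil k/2\rceil$. If $k=1$, set $B=\lceil\sqrt p\rceil$, $D=2B-1$ and $\ell=1$. Group the voters into pairs. If $n$ is odd, $V_n$ is paired with CA, who acts as a voter with $y=0$ below.

\begin{description}
\item[Step 8.1] A source distributes the key state and the mask state
\begin{equation}\label{eq:states}
\ket\Gamma\propto\sum_{A\in \mathrm{GL}_k(\F_p)}\ket{Ah_1}\cdots\ket{Ah_n},\qquad
\ket\Xi\propto\sum_{z_1+\dots+z_n=0}\ket{z_1}\cdots\ket{z_n},
\end{equation}
where $z_i\in\F_p^k$. Voter $V_i$ receives the $i$th register of each. Every pair also receives $\ell$ copies of $\ket{\Phi_D}$.

\item[Step 8.2] $V_i$ measures her key and mask registers in the computational basis, obtaining $v_i$ and $z_i$. She computes $y_i=z_i+w_iv_i$.

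\item[Step 8.3] $V_i$ turns $y_i$ into $\ell$ labels $(a,b)$. If $k\ge2$, she groups its coordinates in twos, appending a zero when $k$ is odd. If $k=1$, she regards $y_i$ as an integer in $[0,p)$ and writes $y_i=a+Bb$ with $0\le a,b<B$.

\item[Step 8.4] The two members of each pair encode their labels as in Eq.~(\ref{eq:dense}) and send their qudits to CA.

\item[Step 8.5] CA measures in the Bell basis and computes $\sum_iy_i\in\F_p^k$. It announces $\mathcal V_n=0$ if this sum vanishes, and $\mathcal V_n=1$ otherwise.
\end{description}

The states in Step 8.1 are pure, so a source that prepares them as specified retains no record of $A$ or of the masks. A semi-honest CA can therefore be the source, as it is in QAV-6 and QAV-7. For odd $n$, $V_n$ may instead play both roles in her pair, in which case CA needs no register $R$.

For $k\ge2$, Step 8.5 is a symmetry test. The group is $\mathbb Z_p^{2\ell}$. An element acts on every pair as $W\otimes\overline W$, where $W$ is the corresponding product of $\ell$ operators $X^\alpha Z^\beta$. Its eigenvalues on the Bell states are the characters of the total label.

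\section{Security and efficiency analysis}\label{sec:an}

\subsection{Correctness and privacy}

\begin{theorem}\label{thm:protocol}
With $t$-separating vectors, QAV-8 is exact and $t$-private.
\end{theorem}

\begin{proof}
By Eq.~(\ref{eq:dense}), CA obtains the sum of the labels of each pair modulo $D$. For $k\ge2$ this gives the pair's sum in $\F_p^k$. For $k=1$ the digit sums are at most $2B-2<D$, so CA obtains them as integers and again recovers the pair's sum. Hence CA computes $\sum_iy_i=Ah_S$ for an invertible $A$. This is zero if $S=\emptyset$. Otherwise it is nonzero, by the separating property with $T=\emptyset$.

For privacy, fix $|T|\le t$ and a nonempty $S\subseteq H$. Give the coalition its key and mask registers and all the values $y_H=(y_i)_{i\in H}$. From these it can produce $\rho_S^T$, by preparing the Bell pairs itself and performing the honest voters' encodings.

First condition on the honest keys, and put $v_S=\sum_{i\in S}v_i$. Let $\ket{\xi(c)}=\sum\ket{z_T}$, summed over the tuples $z_T$ with total $c$. For $T=\emptyset$ this is the scalar $\delta_{c,0}$. The joint state of $y_H$ and the coalition's mask registers is proportional to
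\[
\sum_{y_H}\ket{y_H}\bra{y_H}\otimes\ket{\xi(c)}\bra{\xi(c)},\qquad c=v_S-\sum_{i\in H}y_i .
\]
It depends on $S$ and the keys only through $v_S$. The coalition's entire state is therefore the image, under a fixed channel, of
\[
\omega_S=\Ex_A\ \ket{\gamma_A}\bra{\gamma_A}\otimes\ket{Ah_S}\bra{Ah_S}.
\]
Here $A$ is uniform in $\mathrm{GL}_k(\F_p)$, and $\ket{\gamma_A}$ is the state of the coalition's key registers after the honest measurements. With $E=\operatorname{span}\{h_i:i\in H\}$,
\[
\ket{\gamma_A}\propto\sum_{A':\,A'|_E=A|_E}\ \bigotimes_{j\in T}\ket{A'h_j}.
\]

Let $S'\subseteq H$ also be nonempty, and put $F=\operatorname{span}\{h_j:j\in T\}$. Both $h_S$ and $h_{S'}$ lie in $E\setminus F$. So some automorphism of $E$ fixes $E\cap F$ pointwise and maps $h_S$ to $h_{S'}$. Extending it by the identity on $F$ gives an automorphism $C$ of $E+F=\F_p^k$.

Since $CE=E$, the map $A'\mapsto A'C$ is a bijection between the index sets of $\ket{\gamma_A}$ and $\ket{\gamma_{AC}}$. It preserves each $A'h_j$ with $j\in T$, so $\ket{\gamma_{AC}}=\ket{\gamma_A}$. Also $ACh_S=Ah_{S'}$, and $AC$ is uniform. Replacing $A$ by $AC$ thus shows that $\omega_S=\omega_{S'}$.
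\end{proof}

The proof uses only that an honest voter's action is determined by $y_i$. For $k\ge2$ one can therefore also run QAV-8 on the circular network of QAV-7. CA sends halves of $\ell$ Bell pairs around the circle, and each voter applies her operators $X^aZ^b$. Privacy then survives even if colluding neighbours replace the travel qudits with probes of their own.

\subsection{Efficiency of the protocols}\label{sec:eff}

Each voter sends $\ell\log D$ qubits. For $t=0$, Lemma~\ref{lem:sep}(a) gives $k=1$ and $D\le2\sqrt{2n}+1\le4\sqrt n$. The other cases of the lemma complete the following list.

\begin{corollary}\label{cor:cost}
There are exact $t$-private protocols in which each voter sends at most
\begin{enumerate}
\item[(i)] $\frac12\log n+2$ qubits, for $t=0$;
\item[(ii)] $O(t^2\log n)$ qubits, for $t\ge1$;
\item[(iii)] $O(t\log(en/t)\log n)$ qubits, for $1\le t\le n/2$;
\item[(iv)] $\lceil n/2\rceil$ qubits, for every $t$.
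\end{enumerate}
With $R$ trivial, case (i) has total cost $Q\le(n+1)(\frac12\log n+2)$.
\end{corollary}

Table~\ref{tab} compares these costs with earlier ones. The set-up gives each voter $2k\log p+\ell\log D$ qubits, which is at most five times the length of her message. If this is counted too, the qubit efficiency \cite{cabello} for $t=0$ is $\Theta(1/(n\log n))$. That is the same order as for QAV-6 and Ref.~\cite{sangwan}. Under this accounting, our gain over those two schemes is in privacy rather than in total traffic.

\begin{table}
\caption{Communication during voting. QAV-6, QAV-7 and Ref.~\cite{sangwan} use a circular network.}\label{tab}
\begin{tabular}{lll}
\hline
Protocol & Sent per voter & Error and privacy\\
\hline
QAV-1 \cite{mishra} & $l$ bits & misses a veto with probability $2^{-l}$\\
QAV-6 \cite{mishra} & up to $1+\log n$ qubits & leaks the power of two in $|S|$\\
QAV-7 \cite{mishra} & at least $(n-1)/2$ qubits & leaks $\min\{|S|,n-|S|\}$\\
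Sangwan et al.\ \cite{sangwan} & $\lfloor\log n\rfloor+1$ qubits & leaks $|S|$\\
Feige et al.\ \cite{fkn} & $\log n+O(1)$ bits & exact, $0$-private\\
Nishimura \cite{nishimura} & $\log n-O(1)$ qubits & exact, $0$-private\\
Refs.~\cite{beimel,obana} & $O(n)$ bits & exact, $n$-private, separate dealer\\
\hline
QAV-8 & $\frac12\log n+2$ qubits & exact, $0$-private\\
QAV-8 & $O(t\log(en/t)\log n)$ qubits & exact, $t$-private\\
QAV-8 & $\lceil n/2\rceil$ qubits & exact, $n$-private\\
\hline
\end{tabular}
\end{table}

\subsection{Optimality among all one-round protocols}

\begin{theorem}\label{thm:lower}
Every exact $0$-private one-round QAV protocol satisfies
\begin{equation}\label{eq:lower}
\prod_{i=1}^n\Big(1-\frac1{d_i^2}\Big)\ \ge\ \frac1{d_j^2}\quad\text{for all }j,
\qquad\text{and hence}\qquad
Q\ge\frac n2\log\frac n{\ln n}.
\end{equation}
\end{theorem}

We follow the plan of Ball et al.\ \cite{ball}, who bound from both sides the fraction of transcripts that signal no veto. Parts 2 and 4 below are versions of their two estimates, with subspaces in place of sets. The new ingredient is Part 3, which does without a joint distribution of a voter's two messages.

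\begin{proof}
\emph{1. Reduction to measurements.} Give $V_i$ and CA an extra copy of $\ket{\Phi_{d_i}}$, and let $V_i$ teleport $M_i$. Her message is now a symbol $x_i$ from an alphabet of size $m_i=d_i^2$. Let $\mathcal R$ be CA's enlarged register. Given $x=(x_1,\dots,x_n)$, its unnormalized state is
\[
\tau_S(x)=W_x\rho_SW_x^\dagger\Big/\prod_im_i,
\]
where the unitary $W_x$ does not depend on $S$. By privacy, $\tau_S(x)$ equals a single operator $\tau_*(x)$ for all $S\ne\emptyset$. By exactness, $\tau_\emptyset(x)$ and $\tau_*(x)$ have orthogonal supports. Define
\[
Z_x=\supp\tau_\emptyset(x),\qquad U_x=Z_x\oplus\supp\tau_*(x),\qquad
z=\sum_x\dim Z_x>0,\qquad u=\sum_x\dim U_x .
\]

Purify the shared state and apply Naimark's theorem. We obtain a vector $\ket\Psi\in\mathcal R\otimes\mathcal K$ and, for each voter, two projective measurements $\{E_i^0(x_i)\}$ and $\{E_i^1(x_i)\}$ on her own tensor factor of $\mathcal K$. They satisfy
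\[
\tau_S(x)=\Tr_{\mathcal K}\ket{\psi_S(x)}\bra{\psi_S(x)},\qquad
\ket{\psi_S(x)}=\bigotimes_iE_i^{w_i}(x_i)\ket\Psi .
\]
In particular, $\ket{\psi_S(x)}\in\supp\tau_S(x)\otimes\mathcal K$.

Call a set of $m_i$ points $x$ that differ only in coordinate $i$ an \emph{$i$-line}. Let $\mathcal L$ be the space of functions $f$ with $f(x)\in U_x$ whose sum over every line, in every direction, is zero.

\emph{2. We have $u\le m_jz$.} Both measurements of $V_j$ sum to the identity. Hence on every $j$-line $L$,
\[
\sum_{x\in L}\tau_\emptyset(x)=\sum_{x\in L}\tau_{\{j\}}(x)=\sum_{x\in L}\tau_*(x).
\]
Each $U_x$ with $x\in L$ therefore lies in $\sum_{x'\in L}Z_{x'}$. This gives $\sum_{x\in L}\dim U_x\le m_j\sum_{x\in L}\dim Z_x$. Now sum over the $j$-lines.

\emph{3. We have $z\le\dim\mathcal L$.} For $\ket\kappa\in\mathcal K$, define
\begin{equation}\label{eq:f}
f_\kappa(x)=\sum_{S\subseteq[n]}(-1)^{|S|}(I\otimes\bra\kappa)\ket{\psi_S(x)}
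=(I\otimes\bra\kappa)\bigotimes_i\big[E_i^0(x_i)-E_i^1(x_i)\big]\ket\Psi .
\end{equation}
The first expression shows that $f_\kappa(x)\in U_x$, and the second that all line sums vanish. So $f_\kappa\in\mathcal L$. Every term with $S\ne\emptyset$ is orthogonal to $Z_x$. The projection of $f_\kappa(x)$ onto $Z_x$ is thus $(I\otimes\bra\kappa)\ket{\psi_\emptyset(x)}$.

Fix a point $x^*$ and a vector $\zeta\in Z_{x^*}$. By the Schmidt decomposition of $\ket{\psi_\emptyset(x^*)}$, some $\ket\kappa$ makes this projection equal $\zeta$ at $x^*$. Replace $\ket\kappa$ by $\bigotimes_iE_i^0(x_i^*)\ket\kappa$. The projection at $x^*$ is unchanged. At every other point it becomes zero, because the projectors $\bigotimes_iE_i^0(x_i)$ are mutually orthogonal. Pointwise projection therefore maps $\mathcal L$ onto $\bigoplus_xZ_x$.

\emph{4. We have $\dim\mathcal L\le u\prod_i(1-1/m_i)$.} Define $\mathcal L_i$ like $\mathcal L$, but impose zero sums only in directions $1,\dots,i$. Then $\dim\mathcal L_0=u$ and $\mathcal L_n=\mathcal L$. The constraints defining $\mathcal L_{i-1}$ relate only points with the same value of $x_i$. So $\mathcal L_{i-1}$ is a direct sum of $m_i$ subspaces, each supported on one such value.

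The linear map that sums a function along all $i$-lines is injective on each of these subspaces. Its rank on $\mathcal L_{i-1}$ is therefore at least $\dim\mathcal L_{i-1}/m_i$. Its kernel is $\mathcal L_i$, so $\dim\mathcal L_i\le(1-1/m_i)\dim\mathcal L_{i-1}$.

\emph{5. Conclusion.} Parts 2--4 give $1/m_j\le z/u\le\prod_i(1-1/m_i)$, the first claim. Let $\mu$ be the geometric mean of the $m_i$. Some $m_j$ is at most $\mu$, and $\sum_i1/m_i\ge n/\mu$. Hence $1/\mu\le e^{-n/\mu}$, that is, $\mu\ln\mu\ge n$. For $n\ge3$ this forces $\mu\ge n/\ln n$. Finally, $Q=\frac n2\log\mu$.
\end{proof}

\begin{corollary}
The least cost of an exact $0$-private one-round QAV protocol is $(\frac12+o(1))n\log n$, whether or not CA shares entanglement with the voters.
\end{corollary}

This is asymptotically half the classical optimum. If the messages are classical, teleportation is unnecessary, and the same proof gives $n\log(n/\ln n)$ bits. Entanglement without quantum messages thus saves nothing at leading order.

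\subsection{The price of collusion}

The next bound also covers probabilistic protocols. By privacy, the probability $\varepsilon$ of missing a veto is the same for every nonempty $S$.

\begin{theorem}\label{thm:collusion}
Consider a $t$-private one-round protocol in which CA performs a symmetry test. Suppose that it never reports a veto when there is none, and misses a veto with probability $\varepsilon$. Let $1\le s\le t$, and suppose that
\[
N=\Big\lfloor\frac12\binom{\lfloor(n-1)/2\rfloor}{s}\Big\rfloor\ge1 .
\]
Then every voter $j$ satisfies
\begin{equation}\label{eq:collusion}
\frac1{d_j^2}\le\varepsilon+\frac2N .
\end{equation}
\end{theorem}

The proof attaches a unit vector to each set of voters. Privacy fixes enough inner products to make a certain average of these vectors short. A small message register forces the same average to be long.

\begin{proof}
\emph{1. The vectors.} Add to $P_i$ an ancilla in a fixed state, so that $\mathcal N_i^b$ is a unitary $O_i^b$ followed by discarding everything except $M_i$. Let $\ket\Psi$ purify the whole initial state. Define the unitaries
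\[
u_i^b(g)=O_i^{b\dagger}(\pi_i(g)\otimes I)O_i^b,\qquad
u^S(g)=\pi_0(g)\otimes\bigotimes_iu_i^{w_i}(g),\qquad
r_S(g)=\bigotimes_{i\in S}u_i^1(g)u_i^0(g)^\dagger .
\]
CA announces $0$ with probability $\Ex_g\bra\Psi u^S(g)\ket\Psi$. For $S=\emptyset$ this equals one, so $u^\emptyset(g)\ket\Psi=\ket\Psi$ for every $g$. Since $u^S=r_Su^\emptyset$, it follows that
\begin{equation}\label{eq:ru}
r_S(g)\ket\Psi=u^S(g)\ket\Psi .
\end{equation}
Put $\phi_S=|G|^{-1/2}\sum_gr_S(g)\ket\Psi\otimes\ket g$. These are unit vectors. Factors belonging to different voters commute, and common factors cancel, so
\begin{equation}\label{eq:cancel}
\langle\phi_S,\phi_{S'}\rangle=\langle\phi_{S\setminus S'},\phi_{S'\setminus S}\rangle .
\end{equation}

\emph{2. Inner products.} If $S\subsetneq S'$, Eqs.~(\ref{eq:ru}) and (\ref{eq:cancel}) give $\langle\phi_S,\phi_{S'}\rangle=\varepsilon$.

Next let $T$ and $S$ be disjoint and nonempty, with $|T|\le t$. By Eq.~(\ref{eq:ru}),
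\[
\langle\phi_T,\phi_S\rangle=\Ex_g\bra\Psi r_T(g)^\dagger u^S(g)\ket\Psi .
\]
Each term is the expectation, in the state $\rho_S^T$, of an operator that does not depend on $S$. Indeed, this operator is $\pi_0(g)$ on $R$ and $\pi_i(g)$ on each honest message. On the registers of $T$ it is a fixed operator, obtained by averaging over the ancillas. By privacy, $\langle\phi_T,\phi_S\rangle$ is therefore independent of $S$.

So we may replace $S$ by one of its elements $i'$. Conjugating, and using privacy against the coalition $\{i'\}$, we may then replace $T$ by one of its elements $i$. For the same reason, $\langle\phi_{\{i\}},\phi_{\{i'\}}\rangle$ is unchanged when either index is changed while the two stay distinct. As $n\ge3$, it is a constant $\gamma$, and $\gamma=\bar\gamma$. With Eq.~(\ref{eq:cancel}) we obtain
\begin{equation}\label{eq:gamma}
\langle\phi_S,\phi_{S'}\rangle=\gamma
\qquad\text{whenever}\qquad
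1\le\min\{|S\setminus S'|,|S'\setminus S|\}\le t .
\end{equation}

\emph{3. A short average.} Choose disjoint blocks $B_1,B_2\subseteq[n]\setminus\{j\}$ of size $\lfloor(n-1)/2\rfloor$. Choose distinct $s$-subsets $I_1,\dots,I_{2N}$ of $B_1$ and $J_1,\dots,J_N$ of $B_2$. Let $a$, $b$ and $c$ be the averages of $\phi_S$ over the three families
\[
\{I_\nu\},\qquad\{B_1\cup J_\nu\},\qquad\{I_{N+\nu}\cup\{j\}\},\qquad \nu=1,\dots,N .
\]
Every set of the first family is strictly contained in every set of the second. All other pairs of distinct sets satisfy the condition in Eq.~(\ref{eq:gamma}). In particular, a set of the third family has only the element $j$ outside a set of the second. Hence
\[
\|a\|^2=\|b\|^2=\|c\|^2=\lambda:=\gamma+\frac{1-\gamma}N,\qquad
\langle a,b\rangle=\varepsilon,\qquad
\langle a,c\rangle=\langle b,c\rangle=\gamma .
\]
From $0\le\|a+b-2c\|^2=6\lambda+2\varepsilon-8\gamma$ we get $\lambda\le\varepsilon+4(1-\gamma)/N$. If $\gamma\ge0$, this gives $\lambda\le\varepsilon+4/N$. If $\gamma<0$, then $\lambda\le1/N$ directly. In both cases
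\begin{equation}\label{eq:short}
\Big\|\frac{a+b}2\Big\|^2=\frac{\lambda+\varepsilon}2\le\varepsilon+\frac2N .
\end{equation}

\emph{4. A common component.} Let $\sigma$ be the state of $M_j$ when $V_j$ supports the proposal. Put
\[
\chi(g)=\Tr[\sigma\pi_j(g)]=\bra\Psi u_j^0(g)\ket\Psi,\qquad
\theta=|G|^{-1/2}\sum_g\overline{\chi(g)}\,u_j^0(g)\ket\Psi\otimes\ket g .
\]
Let $S$ be nonempty with $j\notin S$. The operator $u_j^0(g)^\dagger u^S(g)$ acts trivially on voter $j$, so its expectation is that of $\bigotimes_{i\ne j}\pi_i(g)$ in $\Tr_{M_j}\rho_S$. By privacy and no-signalling,
\[
\Tr_{M_j}\rho_S=\Tr_{M_j}\rho_{\{j\}}=\Tr_{M_j}\rho_\emptyset .
\]
The expectation therefore equals $\bra\Psi u_j^0(g)^\dagger u^\emptyset(g)\ket\Psi=\overline{\chi(g)}$. Thus $\langle\theta,\phi_S\rangle=\Ex_g|\chi(g)|^2=\|\theta\|^2$. No set in the first two families contains $j$, so the Cauchy--Schwarz inequality gives $\|(a+b)/2\|\ge\|\theta\|$.

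Finally, $\pi_j\otimes\bar\pi_j$ is an ordinary representation. Its average is a projector whose range contains $\ket{\Phi_{d_j}}$. Hence
\[
\|\theta\|^2=\Tr\big[(\sigma\otimes\bar\sigma)\,\Ex_g\,\pi_j(g)\otimes\bar\pi_j(g)\big]
\ge\bra{\Phi_{d_j}}\sigma\otimes\bar\sigma\ket{\Phi_{d_j}}
=\frac{\Tr\sigma^2}{d_j}\ge\frac1{d_j^2}.
\]
Together with Eq.~(\ref{eq:short}), this proves the theorem.
\end{proof}

Set $\varepsilon=0$, $n'=\lfloor(n-1)/2\rfloor$ and $s=\min\{t,\lfloor n'/2\rfloor\}$. The estimates $\binom{n'}s\ge(n'/s)^s$ and $\binom{n'}{\lfloor n'/2\rfloor}\ge2^{n'}/(n'+1)$ give the following.

\begin{corollary}
Let $1\le t\le n$. In an exact $t$-private one-round protocol with a symmetry test, every voter sends $\Omega(t\log(en/t))$ qubits. If $t\ge n/4$, every voter sends at least $n/4-O(\log n)$ qubits.
\end{corollary}

Within this class, QAV-8 is thus optimal up to a constant factor when $t$ is fixed or proportional to $n$. For every $t\ge1$ it is optimal up to a factor $O(\log n)$.

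The term $\varepsilon$ in Eq.~(\ref{eq:collusion}) is also sharp. Drop the key state from QAV-8, and let each voter choose $v_i\in\F_2^{2\ell}$ independently and uniformly, as in QAV-1. Then $v_S$ is uniform for every nonempty honest set $S$. This protocol is $n$-private and has $\varepsilon=4^{-\ell}=1/d_j^2$.

\section{Conclusions}\label{sec:end}

A one-round anonymous veto with no error and no leakage needs $(\frac12+o(1))\log n$ qubits per voter, and QAV-8 attains this. The same construction gives perfect privacy against CA and any $t$ voters from a pure shared state. For symmetry tests, its cost is close to optimal for every $t$.

Theorem~\ref{thm:lower} applies to all one-round protocols, but Theorem~\ref{thm:collusion} is proved only for symmetry tests. We do not know whether another measurement permits exact, $n$-private voting with $o(n)$ qubits per voter. Neither lower bound is claimed for circular or multi-round protocols. We have also assumed that the shared states are prepared correctly and, for correctness, that the voters follow the protocol. Verifying the state $\ket\Gamma$, detecting malformed messages and tolerating noise remain to be studied.

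\end{document}
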